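\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{ass}[defn]{Assumption}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ue}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{Fluid approach to Ross's second conjecture\\ for queues with exponential services}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ross conjectured in 1978 that the mean workload of a single-server queue with doubly stochastic Poisson arrivals decreases when the arrival intensity fluctuates faster. There are counterexamples for nearly deterministic services. For exponential services, the conjecture is known for special Markovian intensities, and to second order in light traffic. We prove it for exponential services of rate $\mu$, at all speeds, for every stationary ergodic intensity with values in $[\mu/2,\mu]$. We represent the queue as a two-phase fluid model in which the intensity affects only the boundary, and we treat the interior and the boundary separately. Intensities which leave $[\mu/2,\mu]$ are not covered.
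\end{abstract}

\section{Introduction}

Arrival rates in service systems are seldom constant, and a standard model lets them follow a stationary random process $\lambda(t)$. One expects fluctuations to do less harm when they are fast. Ross~\cite{ross} made this precise: if customers reach a single server with intensity $\lambda(ct)$, then the mean stationary workload should be a nonincreasing function of the speed $c$. This is known as his second conjecture.

Rolski~\cite{rolski81,rolski86} showed that the averaged and the frozen environments give a lower and an upper bound. Monotonicity between these extremes has been obtained for special Markov chains: two-state on--off chains in Ross~\cite{ross}, chains with $q_{ij}=\alpha_i$ in Chang, Chao and Pinedo~\cite{ccp}, and doubly stochastically monotone chains in B\"auerle and Rolski~\cite{br}. Leskel\"a~\cite{leskela} restated the general question as an open problem. Recently, Shmalo~\cite{shmalo} gave counterexamples with nearly deterministic services. He also proved that, for exponential services, the second-order term in light traffic is monotone in every bounded, mean-square continuous environment. The workload itself was left open.

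Here, we prove the conjecture for exponential services of rate $\mu$ and every stationary ergodic intensity such that $\mu/2\le\lambda(t)\le\mu$. The intensity need not be Markovian, reversible or monotone. It may be periodic, and it may touch the critical value $\mu$. This falls short of the whole exponential case, since we need both bounds on $\lambda$.

Our representation resembles the fluid approach of Latouche and Nguyen~\cite{ln}, which builds on Ramaswami~\cite{ram}. They replace a modulated Brownian motion by a fluid with two copies of each phase, switching at a common rate, and they separate its behaviour in the interior from its behaviour at the boundaries. For the exponential queue such a fluid is an exact description. The switching rate is $1/c$, and the intensity disappears from the interior equations, so that one set of interior inequalities serves for all environments.

In Section~\ref{sec:prel}, we define the queue and its fluid representation. We reduce the conjecture in Section~\ref{sec:main} to an inequality over a finite horizon, which we prove in Section~\ref{sec:finite}. In Section~\ref{sec:comp}, we compare our result with earlier ones.

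\section{Preliminaries}\label{sec:prel}

\subsection{Queues in a random environment}

We choose the time unit so that $\mu=1$.

\begin{ass}\label{ass}
The process $\lambda$ is measurable, stationary and ergodic, $1/2\le\lambda(t)\le1$ for all $t$, and $\E\lambda(0)<1$.
\end{ass}

Given $\lambda$, arrivals are Poisson with intensity $\lambda(ct)$, and services are independent and exponential. We denote by $V(c)\in(0,\infty]$ the mean stationary workload, which equals the mean queue length.

Put $\kappa=1/c$. After a change of time scale, the queue length $Q^\kappa$ increases at rate $\kappa\lambda(t)$ and, when positive, decreases at rate $\kappa$. Its stationary version $Q^\kappa_*$ is the increasing limit of queues started empty in the remote past~\cite{loynes}. The balance equations $\E[\lambda(0);Q_*^\kappa(0)=i]=\P[Q_*^\kappa(0)=i+1]$ give
\begin{equation}\label{e:balance}
\E[\lambda(0)Q_*^\kappa(0)]=V(c)-\E\lambda(0).
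\end{equation}
Divided by $\E\lambda(0)$, this is the mean waiting time of a customer.

\subsection{A fluid representation}

Fix $T>0$ and a continuous, deterministic function $\lambda:[0,T]\to[1/2,1]$. We start $Q^\kappa$ from the geometric distribution with parameter $1/2$. The tail probabilities $q_i(t)=\P[Q^\kappa(t)\ge i]$ satisfy $q_0=1$, $q_i(0)=2^{-i}$ and
\begin{equation}\label{e:chain}
q_i'=\kappa\lambda\,(q_{i-1}-q_i)+\kappa\,(q_{i+1}-q_i),\qquad i\ge1 .
\end{equation}
For $x\ge0$ and $j\ge0$, define
\begin{equation}\label{e:mix}
u_j(t,x)=\sum_{i\ge0}\ue^{-\kappa x}\frac{(\kappa x)^i}{i!}\,q_{j+i}(t).
\end{equation}
Thus, $u_1$ is the tail of the workload, and $u_0$ is the tail of the workload plus one service time. With $\D=\lambda(t)^{-1}(\partial_t-\partial_x)$, we have $u_0(t,0)=1$ and
\begin{equation}\label{e:fluid}
\partial_xu_j=\kappa(u_{j+1}-u_j)\quad(j\ge0),\qquad
\D u_j=\kappa(u_{j-1}-u_j)\quad(j\ge1).
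\end{equation}
In the coordinates $(\int_0^t\lambda,\ t+x)$, the operators $\D$ and $\partial_x$ are the two partial derivatives. Hence $(u_0,u_1)$ solves the equations of a fluid which switches between two phases at rate $\kappa$, and $\lambda$ only determines the shape of the boundary $x=0$.

We write $\Div(A,B)=\D A+\partial_xB$. If $A$ and $B$ decay exponentially in $x$, then
\begin{equation}\label{e:green}
\int_0^T\!\!\int_0^\infty\lambda\Div(A,B)\ud x\ud t
=\int_0^\infty\!\big(A(T,x)-A(0,x)\big)\ud x+\int_0^T\!(A-\lambda B)(t,0)\ud t .
\end{equation}

\begin{lem}\label{l:comp}
Let $g_0$, $g_1$, $\partial_xg_0$ and $\D g_1$ be continuous. If $\partial_xg_0\ge g_1-g_0$, $\D g_1\ge g_0-g_1$, $g_0(t,0)\ge0$ and $g_1(0,x)\ge0$, then $g_0,g_1\ge0$.
\end{lem}

\begin{proof}
Fix $X>T$, and let $\nu(t)$ be the maximum of the negative part of $g_1(t,\cdot)$ on $[0,X-t]$. The first inequality gives $g_0(t,\cdot)\ge-\nu(t)$ on this interval. We integrate the second along the lines where $t+x$ is constant, and find $\nu(t)\le\int_0^t\nu$. Hence $\nu=0$.
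\end{proof}

The corresponding equations, with continuous source terms and data, have a solution by successive approximations, and it is unique by the lemma.

\subsection{Splitting the fluid}

We now take $\kappa=1$ and split each $u_j$ into two parts.

\begin{lem}\label{l:split}
There is a positive solution $(w_j)_{j\ge0}$ of \eqref{e:fluid} such that $u_j=w_j+w_{j+1}$ and $w_j(0,x)=\frac23\,2^{-j}\ue^{-x/2}$. The differences $\pi_j=w_j-w_{j+1}$ satisfy
\[
\pi_j/2\le\pi_{j+1}\le\pi_j,\qquad \delta w_j\le\pi_j,\qquad w_j\le C\ue^{-x/4},
\]
where $\delta>0$ and $C$ depend only on $T$.
\end{lem}

\begin{proof}
Let $\tilde q$ solve \eqref{e:chain} with $\tilde q_0=1-\tilde q_1$ and $\tilde q_i(0)=\frac232^{-i}$. This linear system has bounded coefficients, and it has a unique solution among the sequences which are $O((3/4)^i)$. By uniqueness, $q_i=\tilde q_i+\tilde q_{i+1}$.

The differences $p_i=\tilde q_i-\tilde q_{i+1}$ solve \eqref{e:chain} for $i\ge1$, and $p_0'=2p_1-2\lambda p_0$. The off-diagonal coefficients are nonnegative, so $p_i\ge0$ and $p_0\ge\delta=\ue^{-2T}/3$. Next, $g_i=p_{i+1}-\beta p_i$ solves \eqref{e:chain} for $i\ge1$, and
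\[
g_0'=g_1-(1+\lambda+\beta)g_0+(1+\beta)(\lambda-\beta)p_0 .
\]
Hence $g_i\ge0$ for $\beta=1/2$, and $g_i\le0$ for $\beta=1$. Finally, $p_i-\delta\tilde q_i$ solves \eqref{e:chain} and is nonnegative for $i=0$ and for $t=0$, so it is always nonnegative. We define $w_j$ by \eqref{e:mix} with $\tilde q$ in place of $q$.
\end{proof}

For any $\rho\in(0,1)$, we write $r=1-\rho$ and $y=\rho/r$, with matching subscripts. We put $\rho_j=w_{j+1}/w_j$. By Lemma~\ref{l:split}, $\rho_j\le1-\delta$ and
\begin{equation}\label{e:cone}
\rho_j\ge1/2,\qquad \rho_jr_{j+1}\le r_j .
\end{equation}
The second inequality may also be written as $\rho_j-\rho_{j+1}\le r_jr_{j+1}$. Let
\[
h(\rho)=\log\frac{\rho}{1+\rho},\qquad \eps=\rho_1-\rho_0,\qquad d=h(\rho_1)-h(\rho_0),
\]
\[
s=-\log u_0=h(\rho_0)-\log w_1,\qquad \hat s=s+d=h(\rho_1)-\log w_1 .
\]
Then $0\le s\le x/2$, and \eqref{e:fluid} gives
\begin{equation}\label{e:rules}
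\partial_x\rho_0=\rho_0\eps,\qquad
\D\rho_{j+1}=\frac{\rho_j-\rho_{j+1}}{\rho_j},\qquad
P:=\partial_xs=\frac{1-\rho_0\rho_1}{1+\rho_0}.
\end{equation}

\section{Monotonicity of the mean workload}\label{sec:main}

Define
\[
\Sigma(\kappa)=\int_0^T\lambda(t)\,\E Q^\kappa(t)\ud t=\kappa\int_0^T\!\!\int_0^\infty\lambda u_1\ud x\ud t .
\]
Theorem~\ref{t:finite} below states that $\Sigma'(1)\ge-C_0$, where $C_0$ depends neither on $T$ nor on $\lambda$. We first show that this implies our main result.

\begin{theo}\label{t:main}
Under Assumption~\ref{ass}, the mean stationary workload $V(c)$ and the mean waiting time are nonincreasing functions of $c\in(0,\infty)$.
\end{theo}

\begin{proof}
Theorem~\ref{t:finite}, applied to $\lambda(t/\kappa)$ on $[0,\kappa T]$, gives $\kappa^2\Sigma'(\kappa)\ge-C_0$. Hence
\begin{equation}\label{e:almost}
\Sigma(\kappa_2)\ge\Sigma(\kappa_1)-C_0/\kappa_1\qquad\text{for }\kappa_1<\kappa_2 .
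\end{equation}
Both sides are continuous in $\lambda$ for the $L^1[0,T]$ norm. So \eqref{e:almost} holds for all measurable $\lambda$ with values in $[1/2,1]$, and we may apply it to each path of the environment.

We realise the geometric initial distribution by thinning the arrivals before time zero down to the constant rate $\kappa/2$. The resulting queue lies between the queue started empty at time zero and the stationary queue $Q_*^\kappa$. By stationarity and monotone convergence,
\[
\lim_{T\to\infty}T^{-1}\E\Sigma(\kappa)=\E[\lambda(0)Q_*^\kappa(0)],
\]
whether the limit is finite or not. By \eqref{e:almost}, the limit is nondecreasing in $\kappa=1/c$, and we conclude by \eqref{e:balance}.
\end{proof}

\section{The inequality over a finite horizon}\label{sec:finite}

A dot denotes the derivative with respect to $\kappa$ at $\kappa=1$, for fixed $(t,x)$. These derivatives decay exponentially in $x$, and
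\begin{equation}\label{e:der}
\Sigma'(1)=\int_0^T\!\!\int_0^\infty\lambda\,(u_1+\dot u_1)\ud x\ud t .
\end{equation}
Our plan is to bound $u_1+\dot u_1$ from below by a divergence $\Div(A,B)$ whose boundary terms in \eqref{e:green} have the right sign. We do so in several steps.

\begin{lem}\label{l:rep}
Let $(n_0,n_1)$ be the solution of
\[
\partial_xn_0=n_1-n_0+\pi_2,\quad \D n_1=n_0-n_1,\quad n_0(t,0)=0,\quad n_1(0,x)=(x+1)w_3 ,
\]
and let $(m_0,m_1)$ solve the same problem with $\pi_0$ and $w_1$ in place of $\pi_2$ and $w_3$. Then $0\le n_j\le(x+t+j)w_{2+j}$ for $j=0,1$, and
\begin{equation}\label{e:rep}
u_1+\dot u_1=2w_1+\pi_2-m_1+n_1 .
\end{equation}
\end{lem}

\begin{proof}
The bounds follow from Lemma~\ref{l:comp}. We differentiate \eqref{e:fluid} with respect to $\kappa$ and find that $(-\dot u_0,\ u_1-u_2-\dot u_1)$ solves the problem above with source $u_0-2u_1+u_2=\pi_0-\pi_2$. Since $\dot u_1=-xu_1/2$ at $t=0$, its initial value is $(x+1)(w_1-w_3)$. This pair is therefore equal to $m-n$. Finally, $2u_1-u_2=2w_1+\pi_2$.
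\end{proof}

The next lemma bounds $m_1$ in terms of $n_1$. Fix $\gamma\in[1/2,1)$, put $\Lambda(\rho)=\log\frac{\gamma r}{(1-\gamma)\rho}$, and define
\begin{align*}
k^-(\rho)&=\rho+\log\frac r{1-\gamma},&\xi^-(\rho)&=r\log\frac r{1-\gamma},\\
k^+(\rho)&=\gamma\big(1+\rho\Lambda(\rho)\big),&\xi^+(\rho)&=\gamma r\Lambda(\rho).
\end{align*}
Let $(k,\xi)$ equal $(k^-,\xi^-)$ for $\rho\le\gamma$ and $(k^+,\xi^+)$ for $\rho\ge\gamma$. Both functions are $C^1$. As $(k^-)''=-1/r^2$ and $(k^+)''=-\gamma/(\rho r^2)$, the function $k$ is concave and equals $\max(k^-,k^+)$.

\begin{lem}\label{l:point}
For every $\gamma\in[1/2,1)$,
\[
\gamma m_1-n_1\le F_1+\pi_2,\qquad\text{where }F_1=w_1\big(\hat s\,k(\rho_1)+\xi(\rho_1)\big).
\]
\end{lem}

\begin{proof}
Put $F_0=sw_0k(\rho_0)$. We show that
\begin{equation}\label{e:super}
\D F_1+F_1-F_0\ge-\pi_1,\qquad \partial_xF_0+F_0-F_1\ge\gamma\pi_0 .
\end{equation}
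Lemma~\ref{l:comp} then applies to $(F_0,F_1+\pi_2)-(\gamma m-n)$. Indeed, $\D\pi_2+\pi_2=\pi_1$, we have $F_0=0$ at $x=0$, and at $t=0$
\[
F_1+\pi_2=(x+1)w_1\Big(\tfrac14-\tfrac12\log(2-2\gamma)\Big)\ge(x+1)w_1\big(\gamma-\tfrac14\big)=\gamma m_1-n_1 .
\]

Write $a=\rho_0$ and $b=\rho_1$. We expand \eqref{e:super} by means of \eqref{e:rules}. The terms which contain $s$ are
\[
sw_0[k(b)-\eps k'(b)-k(a)]\qquad\text{and}\qquad sw_1[k(a)+\eps k'(a)-k(b)],
\]
and they are nonnegative by concavity. It remains to show that
\begin{align*}
S_1&=k(b)\big(d-\eps h'(b)-r_0\big)-d\eps k'(b)+\xi(b)-\eps\xi'(b)+ar_1,\\
S_0&=Pk(a)-a\big(dk(b)+\xi(b)\big)-\gamma r_0
\end{align*}
are nonnegative. We have $\ue^d=1+\frac\eps{a(1+b)}$ and $\ue^{-d}=1-\frac\eps{b(1+a)}$, so that
\[
e_0=\frac\eps{1+b}-ad\ge0,\qquad e_1=bd-\frac\eps{1+a}\ge0 .
\]
Also, $G=d-\eps h'(b)\ge0$ since $h$ is concave. We write $\Lambda=\Lambda(b)$ and $\log(y_1/y_0)=d+M$, where
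\[
M=\log\Big(1+\frac{2\eps}{(1+a)r_1}\Big)=2\operatorname{artanh}\frac\eps{1-ab}.
\]

\emph{The sign of $S_1$.} If $b\le\gamma$, then $S_1=k(b)G+d\eps y_1$. As $k(b)\ge b+\log r_1\ge-by_1$, we obtain $S_1\ge y_1e_0\ge0$. If $b\ge\gamma$, then $\Lambda\le0$ and
\[
\frac{S_1}\gamma=-e_0\Lambda+r_0r_1\Big(\Lambda+\frac{y_0}{y_1}\ue^{-\Lambda}-1\Big)+d\,\frac{r_0}{r_1}-\frac{\eps b}{1+b}.
\]
The term in parentheses is at least $-(d+M)$. Using $M\le2\eps/((1+a)r_1)$ and then $e_1\ge0$, we find
\[
\frac{S_1}\gamma\ge d\,\frac{r_0b(2-b)}{r_1}-\frac{2r_0\eps}{1+a}-\frac{\eps b}{1+b}\ge\frac{2b\eps^2}{r_1(1+a)(1+b)}\ge0 .
\]

\emph{The sign of $S_0$.} Let $S_0^+$ be the expression $S_0$ with $(k^+,\xi^+)$ in place of $(k,\xi)$. Direct substitution gives
\[
S_0^+=a\gamma(\Theta-e_1\Lambda),\qquad (1+a)\Theta=(1-ab)M-2\eps+(1+b)e_0 .
\]
If $\eps\ge0$, then $\Theta\ge0$. If $\eps<0$, then $|\eps|\le r_0r_1$ by \eqref{e:cone}. The bound $\operatorname{artanh}z-z\le z^3/(3(1-z^2))$ gives
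\[
2\eps-(1-ab)M\le\frac{2|\eps|^3}{3(1-a^2)(1-b^2)}\le\frac{2\eps^2}{3(1+a)(1+b)} .
\]
Moreover, for $\eps<0$ we have $(1+b)e_0\ge\eps^2/(2a(1+b))$ and $e_1\le\eps^2/(2b(1+a)^2)$. Since $a,b\ge1/2$, it follows that
\begin{equation}\label{e:theta}
\Theta\ge\frac{(3-a)\eps^2}{6a(1+a)^2(1+b)}\ge\frac29e_1,\qquad e_1\le\frac{r_0r_1}9\qquad(\eps<0).
\end{equation}
There are three cases.

(i)~If $b\ge\gamma$, then $S_0\ge S_0^+\ge0$, because $k\ge k^+$ and $\Lambda\le0$.

(ii)~If $b<\gamma\le a$, then $d<0$, and so $dk^-(b)\le dk^+(b)$. For $\rho\in[b,\gamma]$ we have $\gamma-\rho=\rho(1-\gamma)(\ue^{\Lambda(\rho)}-1)\ge r_0\Lambda(\rho)/2$, whence
\[
\xi^+(b)-\xi^-(b)=r_1\int_b^\gamma\frac{\gamma-\rho}{\rho r}\ud\rho\ge\frac{r_0r_1\Lambda^2}4 .
\]
By \eqref{e:theta},
\[
\frac{S_0}{a\gamma}\ge\Theta-e_1\Lambda+\frac{r_0r_1\Lambda^2}4\ge\Theta-\frac{e_1^2}{r_0r_1}\ge0 .
\]

(iii)~If $\gamma\ge\max(a,b)$, then $\partial_\gamma S_0=(P-ad-ar_1)/(1-\gamma)-r_0$. This is nonnegative, because
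\[
P-ad-ar_1=r_0r_1+\frac{\eps^2}{(1+a)(1+b)}+e_0\ge r_0(1-\gamma).
\]
The value $\gamma=\max(a,b)$ is covered by (i) or (ii).
\end{proof}

As Lemma~\ref{l:point} holds for all $\gamma$ simultaneously, we may choose a different $\gamma$ at each point $(t,x)$. We now eliminate $n_1$.

\begin{lem}\label{l:quad}
Put $z_j=n_j/w_{2+j}$, $A_1=\frac12w_3(z_1-1)^2$ and $B_1=\frac12w_2(z_0^2+2z_0)$. At each point, and for each $\gamma\in[\rho_2,1)$,
\[
u_1+\dot u_1\ge w_1(1-\hat s-C_\gamma)+\Div(A_1,B_1),
\]
where
\[
C_\gamma=\hat s\Big(\frac{k(\rho_1)}\gamma-1\Big)+\frac{\xi(\rho_1)+\rho_1}\gamma-1+\frac{\rho_1(\gamma-\rho_2)^2}{2\gamma^2(1+\rho_2)} .
\]
\end{lem}

\begin{proof}
With $\Delta=z_1-z_0$, we have $\partial_xz_0=\rho_2\Delta+r_2$ and $\D z_1=-\Delta/\rho_2$. Hence
\[
\Div(A_1,B_1)=w_2+\pi_2-\pi_2z_1-\tfrac12(w_2+w_3)(\Delta-1)^2 .
\]
Put $\beta=1-\rho_2/\gamma\ge0$. By \eqref{e:rep} and Lemma~\ref{l:point}, $u_1+\dot u_1-\Div(A_1,B_1)$ is at least
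\[
2w_1-w_2-\frac{F_1+\pi_2}\gamma+w_2\Big(\beta z_1+\frac{1+\rho_2}2(\Delta-1)^2\Big).
\]
Since $z_1\ge\Delta$, the last parenthesis is at least $\beta-\beta^2/(2(1+\rho_2))$. We conclude by noting that $w_2+\pi_2/\gamma-w_2\beta=w_2/\gamma$.
\end{proof}

The remaining terms are functions of $w_0,\dots,w_3$ only. To handle them we use a localised form of the generalised relative entropy identity for positive linear systems (see Michel, Mischler and Perthame~\cite{mmp}). Given a function $f(\theta,y)\ge0$, nondecreasing in $y$ and zero for $\theta\ge1$, define
\[
\varphi(\theta,y)=\int_0^yf(\theta,y')\ud y',\qquad \Phi(\theta,y)=\int_\theta^\infty\varphi(\theta',y)\frac{\ud\theta'}{\theta'} .
\]
Both are nonnegative and convex in $y$, and $\Phi$ is $C^1$ in the three cases used below.

\begin{lem}\label{l:ent}
Let $v_0>v_1>v_2>0$ be three consecutive terms of a solution of \eqref{e:fluid}. In this lemma, define $\pi_j$, $\rho_j$, $r_j$ and $y_j$ from $v$ instead of $w$, and evaluate $f$, $\varphi$ and $\Phi$ at $\theta=v_1$. Then
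\[
\Div\big(\pi_1\Phi(y_1),\pi_0\Phi(y_0)\big)=-v_0r_0r_1\big(\varphi(y_1)-\varphi(y_0)\big)-R,
\]
with
\[
R\ge\min(\pi_0,\pi_1)\,(y_0-y_1)\big(\Phi_y(y_0)-\Phi_y(y_1)\big)\ge0 .
\]
In particular, the divergence is at most $-v_0(\rho_1-\rho_0)f(y_0)$.
\end{lem}

\begin{proof}
We have $\D v_1=\pi_0$, $\partial_xv_1=-\pi_1$ and $\D\pi_1=-\partial_x\pi_0=\pi_0-\pi_1$. Also $\pi_1\D y_1=\pi_0(y_0-y_1)$ and $\pi_0\partial_xy_0=\pi_1(y_1-y_0)$. As $\Phi_\theta=-\varphi/\theta$ and $\pi_0\pi_1/v_1=v_0r_0r_1$, the identity holds with
\begin{align*}
R&=\pi_0\big[\Phi(y_0)-\Phi(y_1)-\Phi_y(y_1)(y_0-y_1)\big]\\
&\quad+\pi_1\big[\Phi(y_1)-\Phi(y_0)-\Phi_y(y_0)(y_1-y_0)\big].
\end{align*}
Both brackets are nonnegative. The last claim follows from the convexity of $\varphi$, since $r_0r_1(y_1-y_0)=\rho_1-\rho_0$.
\end{proof}

We first apply this to $(w_1,w_2,w_3)$, with
\[
f=\sigma_+/r,\qquad \sigma=\log\rho+h(\rho)-\log\theta,
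\]
and we denote the resulting pair by $A_2=\pi_2\Phi(w_2,y_2)$ and $B_2=\pi_1\Phi(w_2,y_1)$. We write $\eta=(\rho_1-\rho_2)_+$ and $\eps_-=(-\eps)_+$.

\begin{lem}\label{l:upper}
At each point, there is $\gamma\in[\rho_2,1)$ such that
\[
-w_1C_\gamma\ge\Div(A_2+2w_2\eta^2,\,B_2)-\frac{8w_1\eps_-^2}{1+4\rho_0}.
\]
\end{lem}

\begin{proof}
Take $\theta=w_2$. Then $\sigma(\rho_1)=\hat s$ and $\sigma'=(2+\rho)/(\rho(1+\rho))$. We claim that, for a suitable $\gamma$,
\begin{equation}\label{e:claim}
C_\gamma\le r_1r_2\big(\varphi(y_2)-\varphi(y_1)\big)+\tfrac32\eta^2
=r_1r_2\int_{\rho_1}^{\rho_2}\frac{\sigma_+}{r^3}\ud\rho+\tfrac32\eta^2 .
\end{equation}
The lemma follows from \eqref{e:claim} and Lemma~\ref{l:ent}, because \eqref{e:rules} gives
\begin{align*}
\D(2w_2\eta^2)+\tfrac32w_1\eta^2
&\le w_1\Big(-\big(\tfrac12+2\rho_1\big)\eta^2+4\frac{\rho_1}{\rho_0}\eta\eps_-\Big)\\
&\le\frac{8w_1\rho_1^2\eps_-^2}{\rho_0^2(1+4\rho_1)}\le\frac{8w_1\eps_-^2}{1+4\rho_0}.
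\end{align*}

If $\rho_2\ge\rho_1$, we take $\gamma=\rho_2$. Since $1-\rho_1/\rho\le\log(\rho/\rho_1)\le\sigma-\hat s$ for $\rho\ge\rho_1$,
\[
C_\gamma=\frac1{\rho_2}\int_{\rho_1}^{\rho_2}\frac\rho r\Big(\hat s+1-\frac{\rho_1}\rho\Big)\ud\rho\le\int_{\rho_1}^{\rho_2}\frac{\sigma_+}r\ud\rho .
\]
On each interval $[\rho,\rho_2]$ with $\rho\ge\rho_1$, the densities $1/r$ and $r_1r_2/r^3$ have masses $\log(r/r_2)$ and $(r_1/r)\sinh\log(r/r_2)$, and the second is the larger. As $\sigma_+$ is nondecreasing, \eqref{e:claim} holds.

If $\rho_2<\rho_1$, let $\gamma$ be the smallest point of $[\rho_2,\rho_1]$ where $\sigma\ge0$, and let $\gamma=\rho_1$ if there is none. Then
\[
C_\gamma+r_1r_2\big(\varphi(y_1)-\varphi(y_2)\big)=I_1+I_2+I_3,
\]
where
\begin{gather*}
I_1=\int_\gamma^{\rho_1}\sigma\Big(\frac{r_1r_2}{r^3}-\frac{\rho_1}{\rho r}\Big)\ud\rho,\qquad
I_3=\frac{\rho_1(\gamma-\rho_2)^2}{2\gamma^2(1+\rho_2)},\\
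I_2=\int_\gamma^{\rho_1}\frac{\rho_1}{\rho r}\Big(\frac1\rho-\frac1{\rho_1}-\hat s+\sigma\Big)\ud\rho .
\end{gather*}

To bound $I_1$, fix $\rho\in[\rho_2,\rho_1]$ and put $\tau=\log(r/r_1)$. By \eqref{e:cone}, $\tau\le-\log\rho_1<1$, so that $r_1\ge1-\ue^{-\tau}\ge\tau/2$. As $\rho_1\log(\rho_1/\rho)\ge\rho_1-\rho=r_1(\ue^\tau-1)$,
\[
\rho_1\log(y_1/y)\ge\tau+r_1(\ue^\tau-1-\tau)\ge\tau+\tau^3/4\ge\sinh\tau .
\]
Denote by $\Omega(\rho)$ the integral over $[\rho,\rho_1]$ of the parenthesis in $I_1$. Then
\[
\Omega(\rho)=\frac{r_2}r\sinh\tau-\rho_1\log\frac{y_1}y\le\Big(\frac{r_2}r-1\Big)\sinh\tau\le\frac{(\rho-\rho_2)(\rho_1-\rho)}{rr_1}.
\]
Our choice of $\gamma$ gives $\sigma(\gamma)\Omega(\gamma)\le0$, and so $I_1\le\int_\gamma^{\rho_1}\sigma'\Omega\ud\rho$. By \eqref{e:cone}, $\eta/r_1\le\min(1/2,\,r/\rho)$. We use the first of these bounds for $\rho\le2/3$ and the second for $\rho\ge2/3$, and obtain
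\[
\frac{\sigma'\eta}{rr_1}=\frac{2+\rho}{\rho(1-\rho^2)}\,\frac\eta{r_1}\le\frac{18}5 .
\]
Hence $I_1\le\frac35\eta^2$.

The parenthesis in $I_2$ equals $\int_\rho^{\rho_1}\frac{1-z-z^2}{z^2(1+z)}\ud z$. For $1/2\le\rho\le z$ we have $\rho r\ge z(1-z)$. The function $(1-z-z^2)_+/(z^3(1-z^2))$ is at most $8/3$ on $[1/2,2/3]$ and vanishes beyond $2/3$. Hence
\[
I_2\le\tfrac43\rho_1\big(\min(\rho_1,\tfrac23)-\gamma\big)_+^2\le\tfrac89(\rho_1-\gamma)^2 .
\]
Finally, \eqref{e:cone} gives $\rho_1\le1/(2-\rho_2)\le\frac43\rho_2$, so that $I_3\le\frac89(\gamma-\rho_2)^2$. Altogether, $I_1+I_2+I_3\le(\frac35+\frac89)\eta^2\le\frac32\eta^2$, and \eqref{e:claim} is proved.
\end{proof}

\begin{lem}\label{l:lower}
There is a pair $(A_3,B_3)$ with $A_3\ge0$ such that
\[
w_1(1-\hat s)-\frac{8w_1\eps_-^2}{1+4\rho_0}\ge\Div(A_3,B_3).
\]
At $x=0$, it satisfies $B_3=0$ and $A_3\ge w_1d_+^2/2$.
\end{lem}

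\begin{proof}
We split $w_1(1-\hat s)$ into $E=(1-s)u_1^2/(2u_0)$ and a remainder.

First, with $\varrho_j=u_{j+1}/u_j$,
\[
E=\partial_x\Big(\frac{su_0\varrho_0^2}{2(1-\varrho_0)}\Big)-u_0(\varrho_1-\varrho_0)\,\frac{s\varrho_0}2\Big(\frac1{(1-\varrho_0)^2}-1\Big).
\]
We apply Lemma~\ref{l:ent} to $(u_0,u_1,u_2)$, with $f=\frac12\rho(r^{-2}-1)(\log\rho/\theta)_+$, where the logarithm is that of the ratio $\rho/\theta$. This gives $E\ge\Div(A,B)$ with $A\ge0$, and $B=0$ at $x=0$.

Next, put $H=sw_0\rho_0(2+\rho_0)/2$ and $g(\rho)=(2+\rho^3)/(2(1+\rho))$. By \eqref{e:rules},
\begin{align}
w_1(1-\hat s)-E-\partial_xH&=-w_0\eps\big(\rho_0s+g(\rho_0)\big)\nonumber\\
&\quad+w_1\Big(\eps h'(\rho_0)-d-\frac{(1-s)\rho_0\eps^2}{2(1+\rho_0)}\Big).\label{e:rem}
\end{align}
As $h''(\rho)\le-3/(4\rho^2)$, the last parenthesis is nonnegative. For $\eps<0$, it is at least $(3/(8\rho_0^2)-1/4)\eps^2$.

We apply Lemma~\ref{l:ent} to $(w_0,w_1,w_2)$, with
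\[
f=\big(\rho\sigma+g(\rho)\big)\mathbf 1_{\{\sigma\ge0\}},\qquad\sigma=h(\rho)-\log\theta .
\]
This function is nondecreasing in $\rho$, because $g'\ge-(1+\rho)^{-2}$. It is at least $2/3$ where $\sigma\ge0$, because $3\rho^3-4\rho+2>0$. As $\sigma(\rho_0)=s$ for $\theta=w_1$, the first term in \eqref{e:rem} equals $\Div(\pi_1\Phi(y_1),\pi_0\Phi(y_0))+R+R'$, where
\[
R'=w_0r_0r_1\big[\varphi(y_1)-\varphi(y_0)-f(y_0)(y_1-y_0)\big]\ge0 .
\]

Suppose that $\eps<0$, and let $\rho_*$ be the smallest point of $[\rho_1,\rho_0]$ where $\sigma\ge0$. Since $f$ vanishes on $[\rho_1,\rho_*)$, we obtain from \eqref{e:cone} that
\[
R'\ge\tfrac23w_0r_0r_1(y_*-y_1)\ge\tfrac23w_1(\rho_*-\rho_1).
\]
Since $\Phi_y(y_0)-\Phi_y(y_1)\ge\frac23(h(\rho_0)-h(\rho_*))$, we also have
\[
R\ge\frac{2w_1|\eps|(\rho_0-\rho_*)}{3\rho_0(1-\rho_0^2)} .
\]
Now $|\eps|\le1/4$ and $\rho_0(1-\rho_0^2)\le2/5$, so that $R+R'\ge\frac53w_1\eps^2$. Thus, for $\eps<0$, the nonnegative terms in \eqref{e:rem} add up to at least $w_1\eps^2$ times
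\[
\frac{17}{12}+\frac3{8\rho_0^2}\ge\frac34+\frac1{\rho_0}\ge\frac8{1+4\rho_0}.
\]
This proves the inequality, with $A_3=A+\pi_1\Phi(y_1)$ and $B_3=B+H+\pi_0\Phi(y_0)$.

At $x=0$, we have $\sigma(\rho_0)=0$, so $B_3=0$. Suppose that $d>0$. On $[y_0,y_1]$, the function $\sigma$ is concave in $y$ and increases from $0$ to $d$, and $\Phi_y\ge\frac23\sigma$. Hence
\[
A_3\ge\tfrac13\pi_1d\,(y_1-y_0)=\frac{w_1d\eps}{3r_0}\ge\frac{w_1d^2}2,
\]
because $d\le\eps/(\rho_0(1+\rho_0))$ and $3r_0\le2\rho_0(1+\rho_0)$.
\end{proof}

The only flux which does not vanish on the boundary is $B_2$.

\begin{lem}\label{l:bdry}
At $x=0$, we have $\lambda B_2\le A_2+A_3$.
\end{lem}

\begin{proof}
Let $\Phi$ be the function which defines $A_2$ and $B_2$, and put $\beta=\pi_2/\pi_1\le1$. Then $\pi_2(y_2-y_1)=\pi_1((1-\beta)y_1-\beta)$. Since $\Phi$ is convex in $y$ and vanishes at $y=0$,
\[
B_2-A_2\le\pi_1\Big((1-\beta)\big(\Phi(y_1)-y_1\Phi_y(y_1)\big)+\beta\Phi_y(y_1)\Big)\le\pi_1\Phi_y(y_1).
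\]
The right-hand side equals $w_1\hat s_+^2/2$, and $\hat s=d$ at $x=0$. We conclude by Lemma~\ref{l:lower}, since $\lambda\le1$ and $B_2\ge0$.
\end{proof}

It only remains to add the interior and boundary estimates.

\begin{theo}\label{t:finite}
There is an absolute constant $C_0$ such that $\Sigma'(1)\ge-C_0$ for every $T>0$ and every continuous $\lambda:[0,T]\to[1/2,1]$.
\end{theo}

\begin{proof}
Put $A=A_1+A_2+2w_2\eta^2+A_3$ and $B=B_1+B_2+B_3$. By Lemmas~\ref{l:quad}, \ref{l:upper} and~\ref{l:lower}, we have $u_1+\dot u_1\ge\Div(A,B)$. By Lemmas~\ref{l:split} and~\ref{l:rep}, both $A$ and $B$ are bounded by a polynomial in $x$ times $\ue^{-x/4}$. Furthermore, $A\ge0$ everywhere. At $x=0$ we have $B_1=B_3=0$, and so $A\ge\lambda B$ by Lemma~\ref{l:bdry}. We integrate over $[0,T]\times[0,X]$ and let $X\to\infty$. By \eqref{e:green} and \eqref{e:der},
\[
\Sigma'(1)\ge-\int_0^\infty A(0,x)\ud x .
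\]
The function $A(0,\cdot)$ is determined by the initial distribution alone.
\end{proof}

\section{Comparison with existing literature}\label{sec:comp}

The results in \cite{ross,ccp,br} allow general service times and restrict the time dependence of the intensity. Theorem~\ref{t:main} does the opposite: it fixes the service distribution and the range of the intensity, and allows any time dependence. It applies, for instance, to $\lambda(t)=(3+\cos(t+U))/4$ with a uniform phase $U$. For sinusoidal input, Green, Kolesar and Svoronos~\cite{gks} gave numerical evidence in favour of Ross's conjecture. Theorem~\ref{t:main} proves monotonicity in the frequency for a single server, whenever the intensity stays between one half of the service rate and the service rate.

The counterexamples of Shmalo~\cite{shmalo} use a cyclic Markov intensity $F$ with values in $(1,3)$. The intensity $(1+F)/4$ satisfies Assumption~\ref{ass}, so the same time dependence produces no reversal there when services are exponential. His positive result \cite[Corollary~6.3]{shmalo} covers all mixtures of exponentials, but it concerns the second-order coefficient as the load tends to zero. Ours concerns the mean workload itself, up to critical load.

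In the proof, the two bounds on $\lambda$ serve to establish \eqref{e:cone} and to control the boundary. The upper bound is needed for the sign of $S_0$ in Lemma~\ref{l:point}, and both bounds are used in Lemmas~\ref{l:upper} to~\ref{l:bdry}. We have no reason to think that either is necessary, but we have not been able to remove them. Intensities which fall below $\mu/2$, or which overload the server temporarily, remain open.

\begin{thebibliography}{99}

\bibitem{br} N. B\"auerle and T. Rolski. A monotonicity result for the workload in Markov-modulated queues. \emph{J. Appl. Probab.}, 35:741--747, 1998.

\bibitem{ccp} C.-S. Chang, X. Chao and M. Pinedo. Monotonicity results for queues with doubly stochastic Poisson arrivals: Ross's conjecture. \emph{Adv. Appl. Probab.}, 23:210--228, 1991.

\bibitem{gks} L. Green, P. Kolesar and A. Svoronos. Some effects of nonstationarity on multiserver Markovian queueing systems. \emph{Oper. Res.}, 39:502--511, 1991.

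\bibitem{ln} G. Latouche and G. T. Nguyen. Fluid approach to two-sided Markov-modulated Brownian motion. arXiv:1403.2522, 2014.

\bibitem{leskela} L. Leskel\"a. Ross's second conjecture and supermodular stochastic ordering. \emph{Queueing Systems}, 100, 2022. arXiv:2204.11856.

\bibitem{loynes} R. M. Loynes. The stability of a queue with non-independent inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.}, 58:497--520, 1962.

\bibitem{mmp} P. Michel, S. Mischler and B. Perthame. General relative entropy inequality: an illustration on growth models. \emph{J. Math. Pures Appl.}, 84:1235--1260, 2005.

\bibitem{ram} V. Ramaswami. A fluid introduction to Brownian motion and stochastic integration. In \emph{Matrix-Analytic Methods in Stochastic Models}. Springer, 2013.

\bibitem{rolski81} T. Rolski. Queues with nonstationary input stream: Ross's conjecture. \emph{Adv. Appl. Probab.}, 13:603--618, 1981.

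\bibitem{rolski86} T. Rolski. Upper bounds for single server queues with doubly stochastic Poisson arrivals. \emph{Math. Oper. Res.}, 11:442--450, 1986.

\bibitem{ross} S. M. Ross. Average delay in queues with non-stationary Poisson arrivals. \emph{J. Appl. Probab.}, 15:602--609, 1978.

\bibitem{shmalo} Y. Shmalo. Finite-state counterexamples to Ross's second queueing conjecture. arXiv:2609.25084, 2026.

\end{thebibliography}
\end{document}
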